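\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[british]{babel}
\usepackage[a4paper, margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\title{The height distribution of high-dimensional sandpiles\\ to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Pr{\mathbf{P}}
\def\E{\mathbf{E}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Poisson{\mathsf{Poisson}}
\def\cN{\mathcal{N}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\eps{\varepsilon}
\def\bw{\bar w}

\begin{document}
\maketitle

\begin{abstract}
We prove that the single site height probabilities of the Abelian sandpile on $\Z^d$ have an asymptotic expansion to all orders in $1/d$, uniformly over all $2d$ heights, and we compute three terms. More precisely, we expand every difference of consecutive height probabilities to all orders with a \emph{relative} error. This includes heights proportional to $d$, where the differences are superexponentially small and the Poisson approximation fails. The leading term is explicit in the whole range.
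\end{abstract}

\section{Introduction}

Let $p_d(i)$, $0\le i\le 2d-1$, be the probability that the origin $o$ has height $i$ under the infinite volume stationary measure of the Abelian sandpile on $\Z^d$; the definitions are recalled in Section \ref{sec:background}. Write $D=2d$, and let $g_d$ be the expected number of visits to $o$, including time zero, by simple random walk from $o$. With $p_d(-1)=0$, define
\[
 r_d(k)=p_d(k)-p_d(k-1)\quad(0\le k\le D-1),\qquad r_d(D)=\frac{g_d}{D}-p_d(D-1).
\]
Let $F(i)=\sum_{0\le j\le i}e^{-1}/j!$ be the $\Poisson(1)$ distribution function, so that $F(i)=0$ for $i<0$. Let $\cR$ be the ring $\Q[\alpha,(1+\alpha)^{-1}]$, and put
\[
 H(\alpha)=-1+\alpha+\alpha^2+\frac{3\alpha^2}{1+\alpha}+\frac{3\alpha^3}{(1+\alpha)^2}.
\]

\begin{theorem}
\label{thm:main}
(i) There are $R_0=1,R_1,R_2,\ldots\in\cR$ such that for every $M\ge1$, as $d\to\infty$, uniformly in $0\le k\le D$ and with $\alpha=k/D$,
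\begin{equation}
\label{e:relative}
 r_d(k)=\binom Dk\frac{(1+\alpha)^{k-1}}{D^{k+1}}\,e^{H(\alpha)}
 \Big(\sum_{m=0}^{M-1}\frac{R_m(\alpha)}{D^m}+O(D^{-M})\Big).
\end{equation}
(ii) There are rational numbers $c_{m,j}$ such that for every $M\ge1$, as $d\to\infty$, uniformly in $0\le i\le D-1$,
\begin{equation}
\label{e:additive}
 p_d(i)=\sum_{m=0}^{M-1}\frac{A_m(i)}{D^{m+1}}+O(D^{-M-1}),
 \qquad A_m(i)=\sum_{j=0}^{2m}c_{m,j}F(i-j).
\end{equation}
The first coefficients are $A_0(i)=F(i)$ and
\begin{align*}
 A_1(i)&=\tfrac12F(i-2)+F(i-1)-\tfrac12F(i),\\
 A_2(i)&=\tfrac18F(i-4)+\tfrac13F(i-3)+\tfrac{17}4F(i-2)-F(i-1)-\tfrac{17}{24}F(i).
\end{align*}
\end{theorem}

The first term of \eqref{e:additive} is due to J\'arai and Sun \cite{JS}, whose estimates are the best earlier ones we know of. They proved that $p_d(i)=F(i)/D+O((i+1)/d^2)$ for $i\le d^{1/2}$, and that $p_d(i)$ varies by $O(d^{-3/2})$ over the remaining heights. They also pointed out the connection with the Poisson limit for spanning tree degrees found by Aldous \cite{Aldous}. Part (ii) shows that the optimal uniform error in their formula is of order $d^{-2}$. Part (i) shows that the variation over the remaining heights is
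\[
 p_d(D-1)-p_d(\lfloor d^{1/2}\rfloor)=\exp\big(-(\tfrac12+o(1))\,d^{1/2}\log d\big).
\]

Part (i) also describes how the Poisson approximation of the increments breaks down. The ratio of $Dr_d(k)$ to $e^{-1}/k!$ tends to $e^{c^2/4}$ when $k/d^{1/2}\to c$. At the far end of the range, \eqref{e:relative} reads
\[
 p_d(2d-1)=\frac{g_d}{2d}-\frac{e^{13/4}}{4}\,d^{-2d-1}\big(1+O(1/d)\big).
\]
All our expansions are asymptotic; we make no claim about convergence.

Exact height distributions are known on the Bethe lattice \cite{DM}, on the Husimi lattice \cite{PS}, and on $\Z^2$ \cite{MD91,Priezzhev,JPR,PPR,KW,CS}. The method of Majumdar and Dhar \cite{MD91} gives $p_d(0)$ as a determinant in any dimension, but the other heights involve non-local spanning tree events. Expansions to all orders in $1/d$ were proved for the connective constant by Hara and Slade \cite{HS}, and for the percolation threshold by van der Hofstad and Slade \cite{HofS}. From this literature we take the device, going back to Fisher and Gaunt \cite{FG}, of counting configurations by the coordinates they use.

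As in \cite{JS}, we start from Priezzhev's formula and Wilson's method. For \eqref{e:relative} we must then estimate the very small probability that as many as $2d$ interacting walks all become attached to $o$. A rank one change in the matrix-tree theorem extracts the factor $(1+\alpha)^{k-1}$ exactly. What is left is a gas of defects of bounded total weight, to which the Mayer expansion applies. Large defects are controlled by a tree-graph bound in the spirit of Aizenman and Newman \cite{AN}; see \cite{BJ} for such bounds in the spanning forest.

\subsection{Definitions and background}
\label{sec:background}

Let $V_L=[-L,L]^d\cap\Z^d$ with $L\ge2$. Form the graph $G_L$ by contracting the complement of $V_L$ to a sink $s$ and discarding loops. A sandpile assigns a non-negative number of particles, its height, to each vertex of $V_L$. A vertex of height at least $D$ topples by sending a particle along each incident edge, and particles reaching $s$ disappear. Adding a particle at a uniformly chosen vertex and toppling until all heights are below $D$ defines a Markov chain with a unique stationary law \cite{Dhar}. These laws converge weakly as $L\to\infty$ \cite{AJ}. In particular the probability $p^L(i)$ of height $i$ at $o$ converges, and its limit is $p_d(i)$. We refer to \cite{Jarai} for a survey.

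We need just one further fact about sandpiles. Let $q^L(k)$ be the probability that, in a uniform spanning tree of $G_L$, exactly $k$ lattice neighbours of $o$ have $o$ on their path to $s$. Then
\begin{equation}
\label{e:Priezzhev}
 p^L(i)=\sum_{k=0}^i\frac{q^L(k)}{D-k};
\end{equation}
see Priezzhev \cite{Priezzhev}, or \cite[Lemma 4]{LP} for a proof on general graphs.

Write $|z|$ for the $\ell^1$ norm, which we call the \emph{level} of $z$. Put
\[
 \eps=1/D,\qquad \cN=\{z:|z|=1\},\qquad \cE=\{z:|z|\ge2\}.
\]
A vertex of level two has at most two neighbours in $\cN$. For $S\subset\cN$, let $N_L(S)$ count the spanning forests of $G_L$ with two components, one containing $o$ and the other $s$, such that the component of $o$ meets $\cN$ in $S$. Let $\tau_L$ count the spanning trees. Removing the first edge of the path from $o$ to $s$ maps the trees counted by $q^L(k)$ onto the forests with $|S|=k$, and this map is $(D-k)$-to-one. So \eqref{e:Priezzhev} says that $p^L(i)=\tau_L^{-1}\sum_{|S|\le i}N_L(S)$.

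By the matrix-tree theorem and Cramer's rule, $\tau_L^{-1}\sum_SN_L(S)$ is the $(o,o)$ entry of the inverse Dirichlet Laplacian of $V_L$, which tends to $g_d/D$. Hence
\begin{equation}
\label{e:forests}
 r_d(k)=\lim_{L\to\infty}\frac1{\tau_L}\sum_{|S|=k}N_L(S)\quad(0\le k\le D),
 \qquad \tau_L=\sum_S(D-|S|)N_L(S).
\end{equation}
From the definition of $r_d$ and $\sum_ip_d(i)=1$ we also have
\begin{equation}
\label{e:sumrules}
 \sum_{k=0}^DDr_d(k)=g_d,\qquad \sum_{k=0}^DkDr_d(k)=D(g_d-1).
\end{equation}

\subsection{Wilson's method}

Wilson's method \cite{Wilson} samples a uniform spanning forest with prescribed roots, one in each component. Starting from the set of roots, one repeatedly runs a simple random walk until it hits the current forest, and adds its chronological loop-erasure. The starting vertices can be taken in any order.

Let $\cF$ be the uniform spanning forest of $G_L$ with roots $\cN\cup\{o,s\}$. Independently of $\cF$ and of each other, choose a uniform neighbour $\xi_x$ of each $x\in\cN$. Let $\phi(x)$ be the root of the component of $\xi_x$. We write $\Pr_L$ and $\E_L$ for probability and expectation in this construction.

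To describe the law of $\phi$, call a nearest neighbour path $\omega=(\omega_0,\dots,\omega_n)$ a \emph{thread} of length $|\omega|=n\ge1$ if $\omega_0\in\cN$, $\omega_1,\dots,\omega_{n-1}\in\cE$ and $\omega_n\in\cN\cup\cE$. It is \emph{closed} if $\omega_n\in\cN$, and \emph{open} otherwise. Its \emph{branch} is the loop-erasure of $(\omega_1,\dots,\omega_n)$.

Order $\cN$ as $e_1,-e_1,e_2,-e_2,\dots$. Given threads $\omega^1,\dots,\omega^m$ with distinct starting points, listed in this order, let $\cT_j$ be the union of $\cN$ and the first $j$ branches. The family is \emph{admissible} if each $\omega^j$ ends at its first visit to $\cT_{j-1}$ after time zero. In that case $\cT_m$ is a forest with roots $\cN$, and the \emph{target} of a thread is the root of the component containing its branch. For $X\subset\cN$ and $\psi:X\to\cN$, Wilson's method started from the vertices $\xi_x$, $x\in X$, gives
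\begin{equation}
\label{e:Wilson}
 \lim_{L\to\infty}\Pr_L[\phi(x)=\psi(x)\text{ for all }x\in X]=\sum\prod_j\eps^{|\omega^j|}.
\end{equation}
The sum is over admissible families with starting points $X$ and targets $\psi$. Indeed, for finite $L$ the probability is the same sum restricted to threads in $V_L$, and monotone convergence applies.

\section{Proof of the main theorem}

Throughout, $S\subset\cN$, $S^c=\cN\setminus S$ and $k=|S|$. Let $a$ be the number of coordinates $i$ with $\{e_i,-e_i\}\subset S$, and put
\[
 \alpha=k\eps,\qquad\beta=a\eps,\qquad\lambda=\eps(1+\alpha).
\]
Constants may depend on $M$ and on the cut-offs $\ell$ and $\rho$ introduced below, but not on $d$, $S$, $k$ or $i$. The dimension is always large enough in terms of $M$, $\ell$ and $\rho$.

\subsection{Preliminary}

Let $Z_L(S)$ be the probability that iterating $\phi$ takes every point of $S$ to $o$ and every point of $S^c$ to $s$. Adding the edges $(x,\xi_x)$ to $\cF$ is a bijection from the outcomes in this event to the forests counted by $N_L(S)$. Thus $N_L(S)$ is $Z_L(S)$ times a constant that does not depend on $S$.

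We now write the limit of $Z_L(S)$ as a signed sum. A \emph{ghost} is an ordered pair $(x,y)$ of distinct points of $S$. It has starting point $x$, target $y$ and length two. If $y=-x$ we call it \emph{antipodal}, and it has no vertex in $\cE$. Otherwise we regard it as a marked copy of the path $(x,x+y,y)$. Threads and ghosts are both called \emph{elements}.

A \emph{diagram} $\Gamma$ is a possibly empty set of elements with distinct starting points that satisfies the following conditions. Here $X$ is the set of starting points and $\psi:X\to\cN$ gives the targets.
\begin{itemize}
\item[(D1)] The threads of $\Gamma$ form an admissible family.
\item[(D2)] The map $\psi$ sends $X\cap S$ into $S$, and has no cycle in $S$.
\item[(D3)] The map $\psi$ permutes the set $\{x\in X\cap S^c:\psi(x)\in S^c\}$.
\end{itemize}
Fixed points count as cycles. Let $\sigma(\Gamma)$ be the number of ghosts, plus the number of cycles of $\psi$, plus the number of $x\in X\cap S^c$ with $\psi(x)\in S$. The weight of $\Gamma$ is
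\[
 w(\Gamma)=(-1)^{\sigma(\Gamma)}\lambda^{-|X\cap S|}(1-\eps)^{-|X\cap S^c|}\prod_{\omega\in\Gamma}\eps^{|\omega|}.
\]

\begin{lemma}
\label{lem:diagrams}
The sum $\Xi(S)=\sum_\Gamma w(\Gamma)$ converges absolutely, and
\begin{equation}
\label{e:Z}
 Z(S):=\lim_{L\to\infty}Z_L(S)=\eps^k(1+\alpha)^{k-1}(1-\eps)^{D-k}\,\Xi(S).
\end{equation}
\end{lemma}

\begin{proof}
Given $\cF$, the values $\phi(x)$ are independent. Put $t_{xy}=\Pr_L[\phi(x)=y\mid\cF]$, and note that $t_{xo}=\eps$. Let $\mathsf L[c]$ be the $S\times S$ matrix with off-diagonal entries $-c_{xy}$ and zero row sums. The directed matrix-tree theorem gives $Z_L(S)=\E_L[\det\mathsf A\det\mathsf B]$, where $\mathsf A=\eps I+\mathsf L[t]$ and $\mathsf B$ is the $S^c\times S^c$ matrix with
\[
 \mathsf B_{xx}=1-\eps-t_{xx}-\sum_{y\in S}t_{xy},\qquad \mathsf B_{xy}=-t_{xy}\quad(x\ne y).
\]

Let $J$ be the all-ones matrix. Every row of $\mathsf A$ sums to $\eps$, so the matrix determinant lemma gives $\det(\mathsf A+\eps^2J)=(1+\alpha)\det\mathsf A$. On the other hand,
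\[
 \mathsf A+\eps^2J=\lambda I+\mathsf L[t-\eps^2].
\]
The matrix-tree theorem is a polynomial identity, so it applies to the signed weights $t_{xy}-\eps^2$ as well. It gives
\[
 \det\mathsf A=\frac{\lambda^k}{1+\alpha}\sum_{X'\subset S}\ \sum_{\substack{\psi:X'\to S\\ \text{without cycles}}}\ \prod_{x\in X'}\frac{t_{x\psi(x)}-\eps^2}{\lambda}.
\]
Expanding $\det\mathsf B$ over permutations, and multiplying out its diagonal entries, we get
\[
 \det\mathsf B=(1-\eps)^{D-k}\sum_{X''\subset S^c}\ \sum_{\substack{\psi:X''\to\cN\\ \text{as in (D3)}}}
 (-1)^{\#\text{cycles}+|\psi^{-1}(S)|}\prod_{x\in X''}\frac{t_{x\psi(x)}}{1-\eps}.
\]
Multiply the two expressions, and record each choice of a term $-\eps^2$ as a ghost. The remaining factors $t_{x\psi(x)}$ have distinct indices $x$, so the expectation of their product is a probability of the form in \eqref{e:Wilson}. There are finitely many such terms, and each converges to a convergent series of positive terms. Both assertions follow.
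\end{proof}

Put $Z_k=\sum_{|S|=k}Z(S)$. By \eqref{e:forests},
\begin{equation}
\label{e:ratio}
 r_d(k)\sum_{j=0}^D(D-j)Z_j=Z_k.
\end{equation}

The purpose of the ghosts is to cancel the most numerous threads. Call an element, thread or ghost, \emph{short} if it has the form $(x,x+y,y)$ with $x,y\in S$ and $y\ne\pm x$. By (D2), every closed thread of length two that starts in $S$ and belongs to a diagram is short. A diagram is \emph{reduced} if the middle vertex of each short element lies on some other element.

\begin{lemma}
The sum defining $\Xi(S)$ can be restricted to reduced diagrams.
\end{lemma}

\begin{proof}
In a diagram that is not reduced, take the first short element whose middle vertex lies on no other element. Change it from a thread to a ghost, or conversely. This affects neither admissibility nor any target. It is therefore an involution on the diagrams that are not reduced, and it reverses the sign of the weight.
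\end{proof}

We next arrange the elements of a reduced diagram into rooted trees. The \emph{parent} of an open thread is the first thread whose branch contains its endpoint. The parent comes earlier, has length at least two, and has the same target.

Consider now a short element that is not the parent of an open thread. Its middle vertex lies on another element. We can take the latter to have length at least two, replacing it by its parent if necessary. It is not short, because two short elements with the same middle vertex would form a cycle of $\psi$ in $S$. So it is a thread that is not short. We declare the first such thread of length at least two to be the parent.

The short elements treated in the last paragraph are not parents of anything, so the parent relation has no cycles. It splits the diagram into rooted trees, which we call \emph{groups}. They have the following properties.
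\begin{itemize}
\item[(G1)] The root is an antipodal ghost without children, a closed thread that is not short, or a short thread with an open child of length at least three.
\item[(G2)] Every other element is an open thread that ends on its parent, or a short element whose middle vertex lies on its parent. Threads of length one have no children.
\end{itemize}
For the last case of (G1), note that an open child of $(x,x+y,y)$ ends at $x+y$ and so has odd length. If its length were one, it would start at $y$ and have target $y$, contrary to (D2).

\subsection{Upper bounds}

Put $\bw(\omega)=2\eps^2$ if $\omega$ is a closed thread of length two that is not short; such a thread starts in $S^c$. Put $\bw(\omega)=\eps^{|\omega|-1}$ for all other elements. For a group $G$, let $\bw(G)=\prod_{\omega\in G}\bw(\omega)$ and $|G|=\sum_{\omega\in G}|\omega|$. Since $\lambda\ge\eps$, every reduced diagram satisfies
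\begin{equation}
\label{e:majorant}
 |w(\Gamma)|\le\prod_{G\text{ a group of }\Gamma}\bw(G).
\end{equation}

The \emph{support} of a set of elements is the set of coordinates in which at least one of their vertices is non-zero. Let $\cG$ be the set of groups that arise for some $S$ and some ordering of $\cN$. A member of $\cG$ records which of its elements are ghosts and which are short. Then $\cG$ and $\bw$ do not depend on $S$, and are invariant under permutations of the coordinates.

\begin{lemma}
\label{lem:small}
For fixed $\ell$, the sum of $\bw(G)$ over $G\in\cG$ with $|G|\le\ell$ is $O(1)$. If the support is also required to contain a given coordinate, the sum is $O(\eps)$.
\end{lemma}

\begin{proof}
All the vertices involved have level at most $\ell+1$. A step that increases the level can be made in at most $D$ ways, and one that decreases it in at most $\ell+1$ ways.

There are therefore $O(D^{1+n/2})$ closed threads of length $n$. The total $\bw$-weight of the possible roots is $1$ for antipodal ghosts, $O(1)$ for threads of length two that are not short, $O(D)$ for short threads, and
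\begin{equation}
\label{e:roots}
 O(\eps^{n/2-2})\quad\text{for closed threads of length }n\ge4.
\end{equation}
An open thread of length $n$, read backwards, has at most $\lfloor(n-1)/2\rfloor$ increasing steps. So the total weight is
\begin{equation}
\label{e:children}
 O(\eps^{\lfloor n/2\rfloor})\quad\text{for open threads of length $n$ with a given endpoint.}
\end{equation}
There are at most four short elements with a given middle vertex, each of weight $\eps$.

The number of tree shapes is bounded, as is the number of places where a child can be attached to a given parent. Sum over the elements from the leaves to the root. Every child contributes $O(1)$, and by (G1) a short root has a child that contributes $O(\eps)$. This proves the first assertion. The second follows by symmetry, since each support has at most $2\ell$ of the $d$ coordinates.
\end{proof}

The next lemma deals both with long threads and with groups of many threads.

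\begin{lemma}
\label{lem:large}
For every $M\ge1$ there is $\ell$ such that $\sum_{G\in\cG,\,|G|>\ell}\bw(G)=O(\eps^M)$.
\end{lemma}

\begin{proof}
Put $\rho=8M+18$, $\theta=D^{1/8}$ and $\delta=D^{-1/2}$. We may ignore antipodal ghosts. Let $\nu(\omega)$ be the number of indices $j$ with $2\le|\omega_j|<\rho$. Let $\nu(G)$ be the sum of $\nu(\omega)$ over the elements of $G$ of length at least two. We shall prove that
\begin{equation}
\label{e:tilted}
 \sum_{G\in\cG}\theta^{\nu(G)}\bw(G)=O(D^2).
\end{equation}
This is enough. If $\nu(G)<\rho-2$, then no element of $G$ reaches level $\rho$. Each element of length at least two then has $|\omega|\le2\nu(\omega)$, and there are at most $2\nu(G)$ threads of length one, so $|G|\le4\rho$. Hence the groups with $|G|>4\rho$ have total weight $O(D^2\theta^{2-\rho})=O(\eps^M)$.

\emph{Step 1: a superharmonic function.} Let $P$ be the transition operator of simple random walk, and let $f(z)=(8+\|z\|_2^2)^{-1}$. For $z'=z\pm e_i$ we have $f(z')\le2f(z)$ and, with $\Delta=1\pm2z_i$,
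\[
 f(z')=f(z)-\Delta f(z)^2+\Delta^2f(z)^2f(z').
\]
The average of $\Delta$ over the neighbours is $1$, and that of $\Delta^2$ is $1+4\|z\|_2^2/d$. For $d\ge32$ it follows that
\begin{equation}
\label{e:f}
 Pf\le f-f^2(1-2f-8/d)\le f-\tfrac12f^2.
\end{equation}

\emph{Step 2: one thread.} For $z\in\cE$, put $U(z)=8\theta$ if $|z|<\rho$, and $U(z)=1+f(z)/4$ otherwise. Write $U(\omega)=\prod_{j:\,\omega_j\in\cE}U(\omega_j)$. Define
\[
 h(z)=\sum_{\omega\text{ open, ending at }z}\eps^{|\omega|-1}U(\omega),\qquad
 v(z)=384\,\theta\,\delta^{\min(|z|,\rho)-2}f(z)
\]
on $\cE$, and set $h=v=0$ elsewhere. Let $b(z)\le2\cdot\mathbf 1_{|z|=2}$ be the number of neighbours of $z$ in $\cN$. Splitting off the last step shows that $h$ is the minimal non-negative solution of $h=U(b+Ph)$ on $\cE$. We check that $v$ is a supersolution.

Suppose $2\le|z|<\rho$. At most $\rho$ neighbours of $z$ have lower level, so
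\begin{equation}
\label{e:inside}
 Pv(z)\le2(\delta+\rho\eps/\delta)v(z)=2(\rho+1)\delta v(z).
\end{equation}
As $\theta\delta\to0$, this gives $UPv\le v/2$ at $z$. Also $Ub\le v/2$, since $f\ge1/12$ at level two. Suppose instead that $|z|\ge\rho$. Then \eqref{e:f} gives
\[
 Pv(z)\le\big(1-\tfrac12f(z)+2\rho\delta\,\mathbf 1_{|z|=\rho}\big)v(z)\le\big(1-\tfrac14f(z)\big)v(z),
\]
where we used $f\ge(8+\rho^2)^{-1}$ at level $\rho$. So $UPv\le v$ at $z$. We conclude that $h\le v$.

The part of $h$ that comes from threads of length at least two is $UPh\le UPv$. Below level $\rho$ this is $O(\theta^2\delta)f$, by \eqref{e:inside}. From level $\rho$ on it is at most $v\le384\,\theta\delta f$. Since $\theta^2\delta=D^{-1/4}$, for large $d$ we have
\begin{equation}
\label{e:attach}
 \exp\big(U(z)Ph(z)+4\eps U(z)\mathbf 1_{|z|=2}\big)\le1+\tfrac14f(z),\qquad z\in\cE.
\end{equation}

\emph{Step 3: descendants.} Fix an element $\omega$ of length at least two. Consider all trees with root $\omega$, depth at most $n$ and distinct elements that obey (G2). Let $W_n(\omega)$ be the sum, over these trees, of $\theta^{\nu}$ times the product of $\bw$ over the elements other than $\omega$. We claim that $W_n(\omega)\le U(\omega)$. This is clear for $n=0$.

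For the induction step, each child of $\omega$ is attached at a vertex $z\in\cE$ of $\omega$. There are at most two possible children of length one at $z$, and none unless $|z|=2$. They have weight one and no descendants, so together they give a factor at most $4$. The other children at $z$ form a set of distinct elements. By the induction hypothesis and $1+x\le e^x$, they and their descendants give a factor no larger than the left side of \eqref{e:attach}. So a visit to $z$ contributes at most $4\theta(1+f(z)/4)\le8\theta$ if $|z|<\rho$, and at most $1+f(z)/4$ otherwise. This proves the claim.

Finally, a root is an open thread ending at level two, followed by one of at most two steps, and it may or may not be marked as short. The left side of \eqref{e:tilted} is thus at most $4\eps\sum_{|z|=2}h(z)=O(D\theta)$.
\end{proof}

\subsection{Expansion to all orders}

\begin{lemma}
\label{lem:expansion}
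There are $T_0,T_1,\ldots\in\cR[\beta]$ such that for every $M\ge1$, uniformly in $S$,
\[
 \Xi(S)=\exp\Big(\sum_{m=0}^{M-1}T_m(\alpha,\beta)\eps^m+O(\eps^M)\Big).
\]
\end{lemma}

\begin{proof}
By its definition $Z(S)$ is invariant under lattice symmetries, and hence so is $\Xi(S)$. We may therefore assume that the coordinates fall into three consecutive classes: $a$ coordinates with $\pm e_i\in S$, then $k-2a$ with only $e_i\in S$, and then $d-k+a$ with neither.

Call a non-empty reduced diagram \emph{connected} if it cannot be split into two non-empty parts with disjoint supports. Elements with disjoint supports have no common vertex. So a union of two sets of elements with disjoint supports is a reduced diagram exactly when both sets are, and then the weights multiply. Consequently $\Xi(S)$ is the sum, over all sets of connected reduced diagrams with disjoint supports, of the product of their weights.

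\emph{Step 1: truncation.} Take $\ell\ge5$ as in Lemma \ref{lem:large}. A \emph{polymer} is a connected reduced diagram of total length at most $M\ell$. Let $\Xi'$ be the part of $\Xi(S)$ in which every connected component is a polymer.

By Lemmas \ref{lem:small} and \ref{lem:large}, $\prod_{G\in\cG}(1+\bw(G))=O(1)$. By \eqref{e:majorant}, the reduced diagrams containing given distinct groups $G_1,\dots,G_n$ therefore have total absolute weight at most $C\prod_j\bw(G_j)$. Say that $n$ distinct groups, each of length at most $M\ell$, are \emph{linked} if they can be listed so that each support after the first meets an earlier one. Summing successively with Lemma \ref{lem:small}, we find for fixed $n$ that
\begin{equation}
\label{e:linked}
 \sum_{\Gamma\text{ containing $n$ linked groups}}|w(\Gamma)|=O(\eps^{n-1}).
\end{equation}
A component of length greater than $M\ell$ contains a group longer than $\ell$, or else $M+1$ linked groups. Hence
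\begin{equation}
\label{e:truncate}
 \Xi(S)=\Xi'+O(\eps^M).
\end{equation}
In the same way, the total absolute weight of all polymers is $O(1)$, and that of the polymers whose support contains a given coordinate is $O(\eps)$.

\emph{Step 2: the Mayer expansion.} Given polymers $\Gamma_1,\dots,\Gamma_n$, join two indices when the corresponding supports meet. Let $u(\Gamma_1,\dots,\Gamma_n)$ be the sum of $(-1)^{\#\text{edges}}$ over the connected spanning subgraphs of this graph. We use two standard facts; see \cite{Penrose} and \cite[Section 2]{SS}. First, as formal power series in the weights,
\begin{equation}
\label{e:Mayer}
 \log\Xi'=\sum_{n\ge1}\frac1{n!}\sum_{\Gamma_1,\dots,\Gamma_n}u(\Gamma_1,\dots,\Gamma_n)\prod_{j=1}^nw(\Gamma_j).
\end{equation}
Second, $|u|$ is at most the number of spanning trees of the graph.

The polymers whose support meets that of a given polymer have total absolute weight at most $C\eps$. Summing along each spanning tree, we see that the $n$-th term of \eqref{e:Mayer}, with absolute values inside the sum, is at most
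\begin{equation}
\label{e:nth}
 C\,\frac{n^{n-2}}{n!}(C\eps)^{n-1}\le C'(C'\eps)^{n-1}.
\end{equation}
So the series converges absolutely, its exponential is $\Xi'$, and its sum is $O(1)$. In particular the error in \eqref{e:truncate} is also a relative error. The terms with $n>M$ contribute $O(\eps^M)$.

\emph{Step 3: dependence on the dimension.} A tuple of $n\le M$ polymers uses a bounded number of coordinates, say $j_1,j_2,j_3$ from the three classes. Relabel them in increasing order as $1,\dots,j$, where $j=j_1+j_2+j_3$. Call the resulting tuple, together with $(j_1,j_2,j_3)$, its \emph{pattern}. The patterns range over a finite set that depends only on $M$ and $\ell$.

The relabelling preserves the order on $\cN$ and membership of $S$. Thus the property of being a tuple of polymers depends only on the pattern, as does the integer $u$. So does the product of the weights, which has the form
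\[
 \pm\,\eps^{n_0}(1+\alpha)^{-n_1}(1-\eps)^{-n_2}
\]
with non-negative integers $n_0,n_1,n_2$. The number of tuples with the given pattern is
\[
 \binom a{j_1}\binom{k-2a}{j_2}\binom{d-k+a}{j_3},
\]
and this is $\eps^{-j}$ times a polynomial in $\alpha,\beta,\eps$ with rational coefficients.

If $u\ne0$, then $n_0\ge j$. To see this, choose $S$ so that each class has at least $d/4$ coordinates. The pattern then contributes at least $c\,\eps^{n_0-j}$ to the absolute sum, which is bounded by \eqref{e:nth}. Each pattern therefore has a uniform expansion in non-negative powers of $\eps$ with coefficients in $\cR[\beta]$. Summing over patterns gives the required formula.

A pair $(\alpha,\beta)$ that occurs in dimension $d$ also occurs in every multiple of $d$, and these pairs are dense in a non-degenerate triangle. So the coefficients $T_m$ are unique, and do not depend on $M$.
\end{proof}

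\subsection{The leading term}

\begin{lemma}
\label{lem:leading}
We have
\[
 T_0(\alpha,\beta)=-(1-\alpha^2)+\frac{4\alpha^2-2\beta}{1+\alpha}+\frac{3\alpha^3}{(1+\alpha)^2}.
\]
\end{lemma}

\begin{proof}
Take $M=1$ in the preceding proof. By \eqref{e:nth}, and by \eqref{e:linked} with $n=2$, we can compute $\log\Xi(S)$ up to $O(\eps)$ by summing $w$ over the polymers that consist of one group.

By \eqref{e:roots} and \eqref{e:children}, at a further cost $O(\eps)$ we may assume that the root has length at most four, and that every other element has length one, except that a short root has exactly one child of length three. We may also assume that every element, except possibly a root of length two, starts in $S$. Indeed, for any other element starting in $S^c$, the bound \eqref{e:majorant} improves by a factor $2\eps$. Finally, if the root is short or has length four, we may assume that the support has at least three coordinates: there are only $O(D^2)$ other such groups, and each has $\bw\le\eps^3$. Four cases remain.

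(a) \emph{An antipodal ghost.} There are $2a$ of these, each of weight $-\eps^2/\lambda$. They contribute $-2\beta/(1+\alpha)$.

(b) \emph{A root of length two starting at $x\in S^c$.} A child starting in $S$ must have its target in $S$. The root would then be $(x,x+y,y)$ with $y\in S$, and the child would start at its own target $y$. So there is no child. By (D3) the root ends at $x$ or in $S$, and in both cases the weight is $-\eps^2/(1-\eps)$. There are $(D-k)(D+k)+O(D)$ such roots. They contribute $-(1-\alpha^2)+O(\eps)$.

(c) \emph{A root of length four from $x\in S$ to $y\in S$.} It has the form
\[
 (x,\ z_1,\ x+y+z,\ z_2,\ y),\qquad z_1\in\{x+y,x+z\},\quad z_2\in\{x+y,y+z\},
\]
where $x,y,z\in\cN$ are mutually orthogonal. The roots without children contribute
\[
 \big(4k^2D+O(D^2)\big)\frac{\eps^4}\lambda=\frac{4\alpha^2}{1+\alpha}+O(\eps).
\]
A child of length one cannot start at $x$, which is in use, or at its own target $y$. So it starts at $z$, which must lie in $S$ and come after $x$, and it ends at $x+z$ or $y+z$. Each of these two vertices lies on the branches of exactly two of the four roots. This gives four diagrams of weight $\eps^5/\lambda^2$ for each such triple $(x,y,z)$.

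(d) \emph{A short root $(x,x+y,y)$ with a child of length three.} The child starts neither at $x$ nor at $y$. So it is $(z,z_1,x+y+z,x+y)$, where $z\in S$ is orthogonal to $x$ and $y$ and comes after $x$, and $z_1\in\{x+z,y+z\}$. No thread of length one can be added, as it would have to start at $x$, $y$ or $z$. This gives two more diagrams of weight $\eps^5/\lambda^2$ for each triple.

There are $k^3/2+O(D^2)$ orthogonal triples $(x,y,z)$ in $S$ with $x$ before $z$. The six diagrams for each of them contribute $3\alpha^3/(1+\alpha)^2+O(\eps)$ in total. Adding up the contributions proves the lemma.
\end{proof}

\subsection{Proof of the asymptotic formulas}

Write $(k)_j=k(k-1)\cdots(k-j+1)$, and put
\[
 B_k(t)=(1+kt)^{k-1}e^{H(kt)+1}\prod_{j=0}^{k-1}(1-jt).
\]

\begin{lemma}
\label{lem:Taylor}
For $R\in\cR$ there are $P_m\in\Q[k]$ of degree at most $2m$, with $P_0=R(0)$, such that for every $M\ge1$, uniformly over all integers $k\ge0$,
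\[
 B_k(\eps)R(k\eps)=\sum_{m=0}^{M-1}P_m(k)\eps^m+O(C^k\eps^M).
\]
\end{lemma}

\begin{proof}
We have $B_k(0)=1$. For $m\ge1$, the coefficient of $t^m$ in $\log B_k(t)$ is a rational polynomial in $k$ of degree at most $m+1\le2m$. Hence the Taylor coefficients $P_m(k)$ of $B_k(t)R(kt)$ have the stated form. On the disc $|t|\le1/(2k+2)$ this function is analytic and $O(3^k)$, so Cauchy's estimate gives the result when $\eps\le1/(4k+4)$. Otherwise $1\le(4k+4)^M\eps^M$, and it suffices to note that the left side and the sum are both $O(2^k)$. Here we use that $B_k(\eps)=0$ for $k>D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with part (i). Insert Lemmas \ref{lem:expansion} and \ref{lem:leading} into \eqref{e:Z}, and use $(D-k)\log(1-\eps)=-(1-\alpha)(1+\eps/2+\cdots)$. This gives
\[
 Z(S)=\eps^k(1+\alpha)^{k-1}e^{H(\alpha)-1}\exp\Big(\frac{\alpha^2-2\beta}{1+\alpha}\Big)
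 \Big(1+\sum_{m=1}^{M-1}\tilde T_m(\alpha,\beta)\eps^m+O(\eps^M)\Big)
\]
with $\tilde T_m\in\cR[\beta]$.

We average over a uniformly chosen $S$ of size $k$. Since $\E[(a)_j]=(d)_j(k)_{2j}/(D)_{2j}$, every moment of $\beta$ has a uniform expansion in powers of $\eps$ with coefficients in $\Q[\alpha]$. In particular $\E\beta=\alpha^2/2+O(\eps)$. Exchanging a point of $S$ with a point of $S^c$ changes $a$ by at most one. So Azuma's inequality, applied while revealing the points of $S$ one at a time, gives $\E|\alpha^2-2\beta|^{2M}=O(\eps^M)$. We may thus replace the exponential containing $\beta$ by its Taylor polynomial of degree $2M-1$. Its expectation tends to one, and we obtain
\begin{equation}
\label{e:Zk}
 Z_k=\frac{e^{-2}}{k!}B_k(\eps)\Big(1+\sum_{m=1}^{M-1}\tilde R_m(\alpha)\eps^m+O(\eps^M)\Big),\qquad\tilde R_m\in\cR.
\end{equation}

Now apply Lemma \ref{lem:Taylor} and sum over $k$. Since $\sum_k(k)_j/k!=e$ for every $j$, there are rational numbers $\kappa_m$ with
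\[
 \sum_{k=0}^D(D-k)Z_k=De^{-1}\Big(1+\sum_{m=1}^{M-1}\kappa_m\eps^m+O(\eps^M)\Big).
\]
By \eqref{e:ratio}, dividing \eqref{e:Zk} by this sum gives \eqref{e:relative}. The $R_m$ do not depend on $M$, because every rational $\alpha\in[0,1]$ occurs in arbitrarily high dimensions.

We turn to part (ii). By \eqref{e:relative} and Lemma \ref{lem:Taylor}, there are $Q_m\in\Q[k]$ of degree at most $2m$, with $Q_0=1$, such that
\begin{equation}
\label{e:Q}
 Dr_d(k)=\frac{e^{-1}}{k!}\Big(\sum_{m=0}^{M-1}Q_m(k)\eps^m+O(C^k\eps^M)\Big).
\end{equation}
This holds for all $k\ge0$ if we put $r_d(k)=0$ for $k>D$. Write $Q_m(k)=\sum_jc_{m,j}(k)_j$. Since $\sum_{k\le i}e^{-1}(k)_j/k!=F(i-j)$, summing \eqref{e:Q} over $k\le i$ proves \eqref{e:additive}, with an error that is uniform in $i$.

It remains to find $Q_1$ and $Q_2$. From $H(\alpha)=-1+\alpha+4\alpha^2+O(\alpha^3)$ we get
\[
 \log B_k(t)=\Big(\frac{(k)_2}2+k\Big)t+\Big(4k^2-\frac{k^2(k-1)}2-\frac{k(k-1)(2k-1)}{12}\Big)t^2+\cdots.
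\]
To second order, the logarithm of $1+R_1(kt)t+R_2(kt)t^2$ adds a constant multiple of $t$, and $t^2$ times an affine function of $k$. So for some constants $b_0,b_1,b_2$,
\[
 Q_1=\tfrac12(k)_2+k+b_0,\qquad Q_2=\tfrac12Q_1^2-\tfrac23(k)_3+\tfrac{11}4(k)_2+b_1k+b_2.
\]

The constants are determined by \eqref{e:sumrules} and the classical expansion
\[
 g_d=1+\eps+3\eps^2+12\eps^3+O(\eps^4);
\]
see \cite[Appendix A]{HSS}. (The probabilities of being at $o$ at times $2$, $4$ and $6$ are $\eps$, $3\eps^2-3\eps^3$ and $15\eps^3+O(\eps^4)$, and later times contribute $O(\eps^4)$.) Let $\langle\cdot\rangle$ denote the $\Poisson(1)$ average over $k$, so that $\langle(k)_j\rangle=1$ and $\langle k(k)_j\rangle=j+1$. Comparing \eqref{e:Q} with \eqref{e:sumrules} gives
\[
 \langle Q_1\rangle=1,\qquad\langle kQ_1\rangle=3,\qquad\langle Q_2\rangle=3,\qquad\langle kQ_2\rangle=12.
\]
The first equation gives $b_0=-1/2$, and the second then holds, which is a check on the calculation. Up to an affine function, $Q_1^2$ equals $\frac14(k)_4+2(k)_3+3(k)_2$. The last two equations now give
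\[
 Q_2=\tfrac18(k)_4+\tfrac13(k)_3+\tfrac{17}4(k)_2-k-\tfrac{17}{24}.
\]
These are the coefficients stated in the theorem.
\end{proof}

Since the error in \eqref{e:Q} is summable against any polynomial in $k$, the mean height also has an expansion to all orders with rational coefficients. It begins
\[
 \sum_{i=0}^{D-1}ip_d(i)=\frac{D-1}2+\frac12\sum_{k=0}^Dk(D-k)r_d(k)=d+\frac1{4d}+\frac3{8d^2}+O(d^{-3}).
\]
Levine and Peres \cite[Theorem 1]{LP} showed that the mean height is $d+(\xi-1)/2$, where the looping constant $\xi$ is the expected number of neighbours of $o$ on the infinite loop-erased random walk from $o$. So $\xi$ has such an expansion too, and $\xi=1+D^{-1}+3D^{-2}+O(D^{-3})$.

\end{document}
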